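\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Eu}{\mathrm{E}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\dv}{\operatorname{div}}

\title{Triviality of conservation laws with vanishing characteristics is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
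For every number $n\geqslant 2$ of independent variables, no algorithm decides whether a conservation law with a vanishing characteristic of a regular polynomial system is trivial, or whether the system has a non-trivial law of this kind. This remains true for Euler--Lagrange systems. For $n\geqslant 3$, triviality is undecidable even on arbitrarily small open sets, whereas for $n=2$ such laws are locally trivial at generic points. For $n\geqslant 4$, triviality is undecidable for the laws of one fixed system.
\end{abstract}

\section{Introduction}

Two conserved currents define the same conservation law if they differ by a total curl on the system of equations. To apply this definition, one must be able to recognize a curl, and the unknown potential may involve derivatives of any order. For systems in Cauchy--Kovalevskaya form, the search for a potential can be avoided: topology aside, a conservation law is trivial exactly when its characteristic vanishes on the system~\cite{Alonso}. Olver~\cite{Olver0} asked whether a vanishing characteristic still forces triviality for degenerate Euler--Lagrange systems. In the $\mathcal{C}$-spectral sequence~\cite{Vin} of a system with $n$ independent variables, the laws that characteristics cannot detect form the group $E_2^{0,n-1}$.

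Druzhkov~\cite{Dru} showed that the test can fail for reasons unrelated to topology. He proved that the presymplectic structure $D_x$ of the potential mKdV equation is not $d_1$-exact. From this he deduced that $u_x^4\,dt\wedge dx$ is a non-trivial conservation law of the system $u_t=4u_x^3+u_{xxx}$, $u_y=0$, although it has a vanishing characteristic. His proof lowers the order of a hypothetical potential and excludes the low orders by computation. One might hope that such an argument works in general, or that a finer computable invariant can replace the characteristic.

We show that neither is possible, already for systems of the same shape. Given a recursively enumerable set $S\subset\N$, we construct a polynomial system
\begin{align}
w_t=K_0(w,w_x,\ldots)+\kappa\,K_1(w,w_x,\ldots)\,,\qquad w_y=0
\label{Intro}
\end{align}
for a vector function $w=(u,p,\ldots)$ of $t,x,y$, with a real parameter $\kappa$. For every $\kappa$, the form
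\begin{align*}
(u^5+u^7)\,dt\wedge dx
\end{align*}
is a conservation law of~\eqref{Intro} with the characteristic $(p_y,-u_y,0,\ldots,0)$, and it spans the whole group $E_2^{0,2}$. Let $\kappa=2^{2^k}$. If $k\in S$, this law has a polynomial potential. If $k\notin S$, it has no smooth potential on any non-empty open subset of the prolonged system. Taking a non-recursive $S$, we see that no algorithm separates the two cases.

We also determine the dimensions in which this happens. The construction works for every $n\geqslant3$ (Theorem~\ref{ThmCL}). For $n\geqslant4$, the parameter can be moved from the system to the conservation law (Theorem~\ref{ThmSingle}). For $n=2$, every element of $E_2^{0,1}$ is locally trivial on a dense open set, but global triviality is still undecidable (Proposition~\ref{PropTwo} and Theorem~\ref{ThmTwo}). For $n=1$, the group $E_2^{0,0}$ consists of constants, so there is nothing to decide. All the undecidability statements carry over to Euler--Lagrange systems (Theorem~\ref{ThmMain}).

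Several ingredients are borrowed. The passage from a presymplectic structure to a conservation law by adding the equation $w_y=0$ is Druzhkov's~\cite{Dru}. We use the symbolic method of Gel'fand and Dikii~\cite{GD}, which Beukers, Sanders and Wang~\cite{BSW} applied to a triangular system to turn the existence of symmetries into divisibility of polynomials. The relation between conserved quantities and functional equations on resonance manifolds appears in the work of Zakharov and Schulman~\cite{ZS}. The coding of machines by prime powers is due to Minsky~\cite{Minsky} and Conway~\cite{Conway}. Undecidability is known for other problems about differential equations, such as the existence of power series solutions~\cite{DL} and membership in differential ideals~\cite{Umi}. The first of these suggested our use of integer resonances for $n=2$. In our systems, membership in the differential ideal is decided by substitution.

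Section~\ref{Section2} fixes the notation and shows that, for a class of evolution systems, smooth local potentials can be replaced by polynomial ones. In Section~\ref{Section3}, we encode a machine in the exactness problem for a presymplectic structure. Section~\ref{Section4} contains the results on conservation laws. The computation of $E_2^{0,n-1}$ is completed in Appendix~\ref{App}.

All functions are of class $C^\infty$ and depend on finitely many jet variables, and $\N=\{0,1,\ldots\}$.

\section{\label{Section2}Notation and basic facts}

Our terminology follows~\cite{Dru,VinKr}.

\subsection{Differential equations}

Let $\cE$ be the infinite prolongation of a system $F=0$ with $n$ independent variables, and let $(E_r^{p,q}(\cE),d_r)$ be its $\mathcal{C}$-spectral sequence.

\smallskip
\noindent\textbf{Conservation laws.} The class in $E_1^{0,n-1}(\cE)$ of a $d_h$-closed horizontal $(n-1)$-form $\omega$ on $\cE$ is called a conservation law. It is \emph{trivial} if $\omega$ is $d_h$-exact. If $\omega$ has an extension to the jet space with $d_h\omega=(Q\cdot F)\,\mathrm{vol}$, then $Q$ is a \emph{characteristic} of the law. We say that $Q$ is \emph{vanishing} if $Q|_{\cE}=0$. Laws with vanishing characteristics belong to $E_2^{0,n-1}(\cE)=\ker d_1^{0,n-1}$.

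\smallskip
\noindent\textbf{Admissible systems.} We call a system \emph{admissible} if it has the following properties.
\begin{enumerate}
\item The components $F^i$ are polynomials over $\mathbb{Q}$ in the independent and jet variables.
\item The system is regular in the sense of~\cite{Dru}: the $dF^i$ are independent on $\{F=0\}$, and every function vanishing on $\cE$ is a finite combination of total derivatives of the $F^i$.
\item The independent variables and some of the jet variables are global coordinates on $\cE$, identifying it with a product of real lines.
\end{enumerate}
In particular, $\cE$ is contractible, so none of its conservation laws is topological. The systems in our theorems are solved for distinct derivatives. A triangular change of coordinates replaces the jet variables that are not coordinates on $\cE$ by total derivatives of the $F^i$. Regularity then follows from Hadamard's lemma.

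\smallskip
\noindent\textbf{Boxes.} A \emph{box} is a non-empty subset of $\cE$ obtained by confining finitely many coordinates to open intervals. Boxes form a base of the topology of $\cE$. The \emph{base} of a box is its projection to the space of independent variables. A law is \emph{nowhere trivial} if it is trivial on no box.

\smallskip
\noindent\textbf{Homotopy.} Suppose that two maps of equations are joined by a smooth family of maps sending Cartan planes into Cartan planes. Then they induce the same homomorphism of the pages $E_2$; see~\cite{Vin} or~\cite[Appendix~B]{Dru}.

\subsection{Evolution systems}

Let $n\geqslant3$, $r=n-3$ and $z=(z_1,\ldots,z_r)$; for $n=3$ there are no variables $z$. Let $\cN$ be the infinite prolongation of an evolution system $w_t=K$ with the spatial variables $(x,z)$. Its coordinates are $t,x,z$ and the spatial derivatives $w^i_\alpha$. A \emph{differential polynomial} is a polynomial in the $w^i_\alpha$ with coefficients smooth in $t,x,z$. We denote linearizations by $l$ and the spatial Euler operator by $\Eu=(\delta/\delta w^i)$.

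\smallskip
\noindent\textbf{Densities.} For functions on a box, $\rho\simeq\rho'$ means that $\rho-\rho'$ is a spatial total divergence, and $\rho\sim\rho'$ means that $\rho-\rho'\simeq D_tg$ for some $g$. The following standard facts~\cite[Chapter~5]{Olver} hold on every box. One has $\rho\simeq0$ if and only if $\Eu(\rho)=0$. A vector $\psi$ has the form $\Eu(g)$ if and only if $l_\psi=l_\psi^*$. Finally,
\begin{align}
\Eu(D_tg)=(D_t+l_K^*)\,\Eu(g)\,.
\label{EDt}
\end{align}
We also use that $\delta g/\delta w^i=0$ implies $g\simeq g|_{w^i=0}$ if $g$ is defined for all values of the $w^i_\alpha$.

\smallskip
\noindent\textbf{Closed densities.} We call $\rho$ \emph{closed} if, for some $\psi$,
\begin{align}
\Eu(\rho)=(D_t+l_K^*)\,\psi\,.
\label{closed}
\end{align}
Put $F=w_t-K$, $L=\rho+\psi\cdot F$ and $\Omega=l_\psi-l_\psi^*$. By~\eqref{closed}, the full Euler--Lagrange expression of $L$ is $-\Omega F$. Thus $\Omega$ is the presymplectic structure of $\cN$ produced by $L$. It is $d_1$-exact when $\Omega=l_{\psi'}-l_{\psi'}^*$ for a cosymmetry $\psi'$, that is, for a solution of $(D_t+l_K^*)\psi'=0$; see~\cite[Section~2.3]{Dru}.

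Let $\cN'=\cN\times\R$ be the infinite prolongation of $w_t=K$, $w_y=0$. It has $n$ independent variables. Every function $\rho$ on $\cN$ defines a conservation law
\begin{align*}
\omega_\rho=\rho\,dt\wedge dx\wedge dz_1\wedge\ldots\wedge dz_r
\end{align*}
of $\cN'$. Fixing the value of $y$ in a potential, we see that $\omega_\rho$ is trivial on a box $U\times(y_0,y_1)$ if and only if $\rho\sim0$ on $U$.

\begin{proposition}\label{PropBasic}
Let $\rho$, $\psi$ and $\Omega$ be as above.
\begin{enumerate}
\item[(a)] The law $\omega_\rho$ has the vanishing characteristic $(\Omega w_y,0)$.
\item[(b)] On any box, $\Omega$ is $d_1$-exact if and only if $\rho\sim0$.
\item[(c)] On the tangent system $w_t=K$, $\dot w_t=l_K\dot w$, one has $(D_t+l_K^*)\,\Omega\dot w=0$.
\end{enumerate}
Moreover, every element of $E_2^{0,n-1}(\cN')$ is represented by $\omega_\rho$ for some closed $\rho$.
\end{proposition}

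\begin{proof}
Take $\mathrm{vol}=dy\wedge dt\wedge dx\wedge dz_1\wedge\ldots\wedge dz_r$. Integration by parts shows that $D_yL-(\Omega w_y)\cdot F$ is the divergence in $t,x,z$ of a current linear in $w_y$ and its derivatives. On $\cN'$ this current vanishes and $L=\rho$, which gives~(a).

The equality $\Omega=l_{\psi'}-l^*_{\psi'}$ means that $\psi'=\psi-\Eu(g)$ for some $g$. By~\eqref{EDt} and~\eqref{closed}, such a $\psi'$ is a cosymmetry exactly when $\rho\simeq D_tg$. This gives~(b). The linearization of $-\Omega F$ is self-adjoint, so $l_F^*\Omega=-\Omega\, l_F$ on $\cN$. This gives~(c).

By homotopy invariance, the projection $\cN'\to\cN$ identifies $E_2^{0,n-1}(\cN')$ with $E_2^{0,n-1}(\cN)$. The group $E_1^{0,n-1}(\cN)$ consists of functions modulo $\sim$. The group $E_1^{1,n-1}(\cN)$ is the cokernel of $D_t+l_K^*$, and $d_1$ is induced by $\Eu$~\cite{VinKr}. This proves the last assertion.
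\end{proof}

\subsection{Computations with symbols}

\begin{definition}
An evolution system is \emph{triangular} if it has the form
\begin{align*}
w^i_t=P_i(D_x)w^i+N^i\,,\qquad P_i\in\R[\xi]\,,\quad\deg P_i\geqslant2\,,
\end{align*}
and there are positive integers $\nu_i$ with the following property. If all $w^i_\alpha$ have weight $\nu_i$, then each $N^i$ is a differential polynomial whose monomials have degree at least $2$ and weight at most $\nu_i$.
\end{definition}

Let $\bxi=(\xi,\eta_1,\ldots,\eta_r)$ be dual to $(x,z)$. For a sequence $I=(i_1,\ldots,i_m)$ and a function $f$ on a box, put $\nu(I)=\nu_{i_1}+\ldots+\nu_{i_m}$ and
\begin{align*}
f_I=\sum_{\alpha_1,\ldots,\alpha_m}\frac{\partial^mf}{\partial w^{i_1}_{\alpha_1}\ldots\partial w^{i_m}_{\alpha_m}}\,\bxi_1^{\alpha_1}\ldots\bxi_m^{\alpha_m}\,.
\end{align*}
This is a polynomial in $\bxi_1,\ldots,\bxi_m$ whose coefficients are functions on the box. We write $\tp$ for the highest homogeneous part of such a polynomial, with $\tp0=0$.

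Write $I'\succ I$ if $I'$ is obtained from $I$ by replacing a non-empty subsequence $J$ by one index $j$ such that $N^j_J\neq0$. In a triangular system, this implies $\nu(I')\geqslant\nu(I)$. If $J$ has length one, the inequality is strict; otherwise $I'$ is shorter than $I$.

\begin{proposition}\label{PropSymbol}
Consider a triangular system and a polynomial $Q\in\R[\xi]$ with $\deg Q\geqslant2$. Put
\begin{align*}
\Phi_I=P_{i_1}(\xi_1)+\ldots+P_{i_m}(\xi_m)-Q(\xi_1+\ldots+\xi_m)\,.
\end{align*}
Suppose that $f_{I'}=0$ for all $I'\succ I$, and that $m\geqslant2$ or $\deg\Phi_I\geqslant\deg Q$. Then
\begin{align*}
\tp\big(D_tf-Q(D_x)f\big)_I=\tp\Phi_I\cdot\tp f_I\,.
\end{align*}
\end{proposition}

\begin{proof}
Apply the Leibniz rule. Each term in which $N^j$ is differentiated with respect to jet variables contains a coefficient of some $f_{I'}$ with $I'\succ I$, and so it vanishes. What remains is
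\begin{align*}
\big(D_tf-Q(D_x)f\big)_I=\Big[D_t+\sum_\mu P_{i_\mu}(\xi_\mu)-Q\Big(D_x+\sum_\mu\xi_\mu\Big)\Big]f_I\,,
\end{align*}
where the total derivatives act on the coefficients. The operator in brackets is $\Phi_I$ plus terms that raise the degree by less than $d=\deg Q$. If $m\geqslant2$, then $\Phi_I$ contains the monomial $\xi_1^{d-1}\xi_2$. Hence $\deg\Phi_I\geqslant d$ in both cases.
\end{proof}

\begin{proposition}\label{PropPoly}
On any box of a triangular system, the following holds.
\begin{enumerate}
\item[(a)] Let $\nu\geqslant1$ and $\deg Q\geqslant2$, and suppose that $\deg(P_i-Q)\geqslant\deg Q$ whenever $\nu_i\geqslant\nu$. If $D_tf-Q(D_x)f$ is a differential polynomial of weight less than $\nu$, then so is $f$.
\item[(b)] If $\rho$ is a differential polynomial and $\rho\simeq D_tg$, then $g\simeq g'$ for a differential polynomial $g'$.
\end{enumerate}
\end{proposition}

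\begin{proof}
(a) Suppose that $f_I\neq0$ for some $I$ with $\nu(I)\geqslant\nu$. Among the shortest such sequences, take one of the greatest weight. Proposition~\ref{PropSymbol} applies to it and gives $\tp\Phi_I\cdot\tp f_I=0$, a contradiction. Thus $f_I=0$ whenever $\nu(I)\geqslant\nu$. Since a box is convex, the claim follows.

(b) Put $\psi=\Eu(g)$. By~\eqref{EDt}, the function $(D_t+P_i(-D_x))\psi_i$ is expressed polynomially through $\rho$ and the $\psi_j$ with $\nu_j>\nu_i$. Descending induction on $\nu_i$, using~(a) with a large $\nu$, shows that all $\psi_i$ are differential polynomials. Take $g'=\int_0^1w\cdot\psi(\epsilon w)\,d\epsilon$.
\end{proof}

Once $g$ is a differential polynomial, the relation $\rho\simeq D_tg$ holds for all values of the jet variables over the base of the box. We may then separate homogeneous components and restrict to the zero solution.

\section{\label{Section3}A presymplectic structure whose $d_1$-exactness is undecidable}

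We construct two triangular systems. The first has a closed density $V$ that is nowhere a divergence. The second has a density $h$ that is a divergence exactly when a given machine halts. One more equation then makes $V$ and $h$ equivalent.

\subsection{A structure that is nowhere exact}

Put $\Delta=D_x^4+D_x^2$, and let $\cB$ be the system
\begin{align}
u_t=\Delta u\,,\qquad p_t=-\Delta p+V_u\,,\qquad\text{where}\quad V=u^5+u^7+\sum_{l=1}^rz_l\,u^{2l+7}\,.
\label{seed}
\end{align}
It is triangular, with the weights $1$ and $2r+6$. For every $\phi=\phi(z)$, the density $\phi V$ is closed, with
\begin{align}
\psi=(\phi p,\,0)\,,\qquad\Omega(\dot u,\dot p)=(\phi\dot p,\,-\phi\dot u)\,.
\label{seedOmega}
\end{align}
For $m\geqslant5$, let $\Gamma_m\subset(\mathbb{C}^{1+r})^m$ be defined by $\sum_\mu\bxi_\mu=0$ and $\sum_\mu\xi_\mu^4=0$. Any three of the $\bxi_\mu$ can be prescribed arbitrarily on $\Gamma_m$. Indeed, with two more of them free, the equations reduce to a quartic in one variable.

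\begin{lemma}\label{LemmaT}
Let $T$ be a spatial differential operator with coefficients depending on $t,x,z$, and let $m\geqslant5$. Suppose that $u^{m-1}Tu\sim0$ on a box of the equation $u_t=\Delta u$. Then $T-\tau\Delta$ has order at most $1$ for some $\tau=\tau(t,x,z)$. If $T$ is multiplication by a function, then $T=0$.
\end{lemma}

\begin{proof}
Let $T\neq0$, and let $\widehat T$ be its principal symbol. By~\eqref{EDt}, for some $f$,
\begin{align*}
(m-1)u^{m-2}Tu+T^*(u^{m-1})=(D_t+\Delta)f\,.
\end{align*}
Apply Proposition~\ref{PropSymbol} to $I=(u,\ldots,u)$ of length $m-1$, and put $\bxi_m=-\bxi_1-\ldots-\bxi_{m-1}$. We find that $\sum_{\mu=1}^m\widehat T(\bxi_\mu)$ is a multiple, possibly zero, of $\sum_{\mu=1}^m\xi_\mu^4$. So it vanishes on $\Gamma_m$.

Fix $t,x,z$, and take a point of $\Gamma_m$ with arbitrary $\bxi_1$, with $\bxi_2=0$, and with $\bxi_3=e=(1,0,\ldots,0)$. The equations of $\Gamma_m$ have independent differentials at this point. By the Lagrange multiplier rule, $\nabla\widehat T(\bxi_\mu)=A+B\xi_\mu^3\,e$ for all $\mu$, with a vector $A$ and a scalar $B$. The cases $\mu=2,3$ determine $A$ and $B$ independently of $\bxi_1$. Also $\widehat T(0)=0$, because $0\in\Gamma_m$. Hence $\widehat T=A\cdot\bxi+B\xi^4/4$.

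Thus either $T$ has order $1$, or $\widehat T=\tau\xi^4$. In the second case, use $m\tau u^{m-1}\Delta u\sim-\tau_tu^m$. It shows that $T-\tau\Delta-\tau_t/m$ also satisfies the hypothesis. This operator has order at most $3$, and hence at most $1$.
\end{proof}

\begin{lemma}\label{LemmaSeed}
If $\phi=\phi(t,x,z)$ and $\phi V\sim0$ on a box of $\cB$, then $\phi=0$ on its base.
\end{lemma}

\begin{proof}
Let $\phi V\simeq D_tg$, where $g$ is a differential polynomial by Proposition~\ref{PropPoly}(b). The function $\chi=\delta g/\delta p$ satisfies $(D_t-\Delta)\chi=0$. Proposition~\ref{PropPoly}(a) with $\nu=2$ gives $\chi=Ru+\chi_0$, where $\chi_0$ and the coefficients of the operator $R$ depend only on $t,x,z$. Moreover,
\begin{align}
R_t=[\Delta,R]\,.
\label{comm}
\end{align}
We have $g\simeq p\chi+g|_{p=0}$ and $D_t(p\chi)\simeq V_u\chi$. Therefore $\phi V\sim V_u(Ru+\chi_0)$ on the equation $u_t=\Delta u$. The components of odd degree give
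\begin{align}
Zu^{m-1}(mR-\phi)u\sim0
\label{mono}
\end{align}
for each monomial $Zu^m$ of $V$, where $Z$ is $1$ or $z_l$.

By Lemma~\ref{LemmaT} with $m=5$, we can write $Ru=Y(u)+\beta u$, where $Y=\tau D_t+\theta D_x+\sum_l\theta_lD_{z_l}$ and all coefficients depend only on $t,x,z$. Integrating by parts in~\eqref{mono} and using the last assertion of Lemma~\ref{LemmaT}, we get
\begin{align*}
mZ\beta-Z\phi-\dv(ZY)=0\,.
\end{align*}
The monomials $u^5$ and $u^7$ give $\beta=0$ and $\phi=-\dv Y$. The remaining monomials give $\theta_l=0$. Thus $R=\tau\Delta+\theta D_x$. The coefficients of $D_x^7$, $D_x^4$ and $D_x^2$ in~\eqref{comm} now give, in turn, $\tau_x=0$, $\tau_t=4\theta_x$ and $\tau_t=2\theta_x$. Hence $\phi=-\tau_t-\theta_x=0$.
\end{proof}

\subsection{Functional equations}

\begin{definition}
A \emph{functional system} is a finite set of equations for unknown polynomials $f_j\in\R[\xi]$, each of one of the two forms
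\begin{align}
&\textstyle\sum_jC_j(\xi)f_j(\xi)=b(\xi)\,,&&C_j,b\in\R[\xi]\,,\label{lin}\\
&f_j(\xi)=f_{j'}(q(\xi))\,,&&q\in\{2\xi,\ \xi,\ \xi^2,\ \xi^3,\ldots\}\,.\label{sub}
\end{align}
\end{definition}

A register machine has finitely many registers holding elements of $\N$, and finitely many states $s$. It starts in the state $1$ and halts in the state $0$. Each state $s\neq0$ carries one of two instructions concerning a prescribed register. The first is to add $1$ and go to a state $s'$. The second is to subtract $1$ and go to $s'$ if the register is positive, and to go to $s''$ otherwise. For every recursively enumerable $S\subset\N$, there is a machine that halts on the input $(k,0,\ldots,0)$ if and only if $k\in S$, and that empties its registers before halting~\cite[Chapters~11 and~14]{Minsky}. We fix $S$ and such a machine.

Encode the contents of the registers by $N=2^{k_1}3^{k_2}5^{k_3}\ldots$\,, and let $\ell$ be the prime attached to the register used in the state $s$. For an instruction of the first kind, one step of the machine is $(s,N)\mapsto(s',\ell N)$. For the second kind, it is $(s,N)\mapsto(s',N/\ell)$ if $\ell\mid N$, and $(s,N)\mapsto(s'',N)$ otherwise. These rules make sense for all $N\in\N$.

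Represent $(s,N)$ by $\xi^Ne_s$ in the free $\R[\xi]$-module with the basis $\{e_s\}$. Let $\mathcal{R}$ be the real span of the differences between a pair and its successor. Its elements are sums, over $s\neq0$, of expressions
\begin{align*}
f(\xi)e_s-f(\xi^\ell)e_{s'}\qquad\text{or}\qquad f(\xi^\ell)e_s-f(\xi)e_{s'}+\sum_{j=1}^{\ell-1}\xi^jf^{(j)}(\xi^\ell)\,(e_s-e_{s''})\,,
\end{align*}
according to the kind of instruction. Here $f$ and the $f^{(j)}$ are arbitrary polynomials, chosen separately for each $s$. Consequently, after new unknowns are introduced, the conditions
\begin{align}
f_1(\xi)=f_0(2\xi)\,,\qquad f_1-\kappa f_0=0\,,\qquad f_0+(1-\xi)f_2=1\,,\qquad f_0e_1-\xi e_0\in\mathcal{R}
\label{Fk}
\end{align}
form a functional system $\mathsf{F}_\kappa$. Its coefficients, apart from $\kappa\in\R$, are integers.

\begin{lemma}\label{LemmaMachine}
The system $\mathsf{F}_\kappa$ is solvable if and only if $\kappa=2^N$, where $N\in\N$ and the orbit of $(1,N)$ reaches $(0,1)$. In particular, for $\kappa=2^{2^k}$ it is solvable if and only if $k\in S$.
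\end{lemma}

\begin{proof}
The first three conditions in~\eqref{Fk} can be satisfied exactly when $\kappa=2^N$ and $f_0=\xi^N$ for some $N$. If the orbit of $(1,N)$ reaches $(0,1)$, then $\xi^Ne_1-\xi e_0$ is a telescoping sum of generators of $\mathcal{R}$. Conversely, consider the linear functional equal to $1$ on the pairs whose orbits contain $(0,1)$, and to $0$ on the other pairs. It vanishes on $\mathcal{R}$. So if $\xi^Ne_1-\xi e_0\in\mathcal{R}$, its value on $(1,N)$ is $1$.
\end{proof}

\subsection{Functional equations as resonance conditions}

Let $\mathsf{F}$ be a functional system. We first rewrite it without affecting its solvability. For each unknown, add the tautology $f_j(\xi)=f_j(\xi)$, regarded as an equation~\eqref{sub} with $q=\xi$. Then, for each equation~\eqref{sub}, introduce a new unknown $f_*$ and replace the equation by two \emph{links},
\begin{align*}
f_*(\xi)-f_{j'}(q(\xi))=0\,,\qquad f_*(\xi)-f_j(\xi)=0\,.
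\end{align*}
Now every unknown occurs in a link.

Introduce a dependent variable $a^0$, and a dependent variable $a^q$ for each $q$ that occurs. Put
\begin{align*}
P_0=\xi^2\,,\qquad P_q=(\xi+q)^3-q^2\,.
\end{align*}
Assign to each unknown $f_j$ a label $[j]$. It is $0$ for the original unknowns, and it is $q$ for an unknown $f_*$ introduced with the substitution $q$. Number the equations by $i$, and attach three polynomials to each of them:
\begin{center}
\begin{tabular}{l|c|c|c}
equation $i$ & $q_i$ & $\tilde q_i$ & $\Theta_i(\xi)$\\ \hline
of the form~\eqref{lin} & $\xi$ & $\xi$ & $\xi^3$\\
first link & $q$ & $q$ & $\xi^3$\\
second link & $q$ & $\xi$ & $-P_q(-\xi/2)-\xi^2/4$
\end{tabular}
\end{center}
Let $\xi_{[j]}$ stand for $\zeta$ if $[j]=0$, and for $\xi$ otherwise. Then the $i$-th equation says that
\begin{align}
\sum_jC_{ij}(\xi)f_j(\xi_{[j]})=b_i(\xi)\qquad\text{on the curve}\quad\zeta=\tilde q_i(\xi)\,,
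\label{curve}
\end{align}
where $C_{ij}=0$ unless $[j]\in\{0,q_i\}$. The table is arranged so that the polynomial
\begin{align*}
\Phi_i(\xi,\zeta)=P_{q_i}(\xi)+P_0(\zeta)+\Theta_i(-\xi-\zeta)
\end{align*}
vanishes on this curve. Write $\Phi_i=(\zeta-\tilde q_i(\xi))\,W_i(\xi,\zeta)$. The mixed monomials of $\Theta_i(-\xi-\zeta)$ cannot cancel, so $\deg\Phi_i\geqslant\deg\Theta_i\geqslant3$ and $W_i\neq0$.

For a polynomial $G=\sum G_{\alpha\beta}\,\xi^\alpha\zeta^\beta$, put $\langle G\rangle_i=c^i\sum G_{\alpha\beta}\,D_x^\alpha(a^{q_i})\,D_x^\beta(a^0)$, where $c^i$ is a new dependent variable. Define the cubic densities
\begin{align*}
h=\sum_i\langle W_ib_i\rangle_i\,,\qquad H_j=\sum_i\langle W_iC_{ij}\rangle_i\,.
\end{align*}
Let $\cA$ be the system
\begin{align}
\begin{gathered}
a^0_t=P_0(D_x)a^0\,,\qquad a^q_t=P_q(D_x)a^q\,,\qquad c^i_t=\Theta_i(D_x)c^i\,,\\
v^j_t=-P_{[j]}(-D_x)v^j+\frac{\delta H_j}{\delta a^{[j]}}\,.
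\end{gathered}
\label{gadget}
\end{align}
It is triangular and weighted homogeneous, with weight $1$ for $a$ and $c$, and weight $2$ for $v$. Since $H_j$ is linear in $a^{[j]}$, integration by parts gives, for any function $\gamma$,
\begin{align}
D_t\langle G\rangle_i\simeq\langle\Phi_iG\rangle_i\,,\qquad
D_t(v^j\gamma)\simeq v^j\big(D_t-P_{[j]}(D_x)\big)\gamma+H_j\big|_{a^{[j]}\to\gamma}\,.
\label{rules}
\end{align}

\begin{lemma}\label{LemmaGadget}
Let $\phi=\phi(z)$. If $\mathsf{F}$ is solvable, then $\phi h\sim0$ on $\cA$. If $\phi h\sim0$ on a box where $\phi$ is not identically zero, then $\mathsf{F}$ is solvable.
\end{lemma}

\begin{proof}
Given a solution, write $b_i-\sum_jC_{ij}f_j(\xi_{[j]})=(\zeta-\tilde q_i)G_i$ and put
\begin{align}
g=\sum_jv^jf_j(D_x)a^{[j]}+\sum_i\langle G_i\rangle_i\,.
\label{potential}
\end{align}
Then $\phi h\simeq D_t(\phi g)$ by~\eqref{rules}, because only integration by parts in $x$ is involved.

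Conversely, let $\phi h\simeq D_tg$ on a box. By Proposition~\ref{PropPoly}(b), we may take $g$ to be a differential polynomial, and then homogeneous of weight $3$. So $g\simeq\sum_jv^j\gamma_j+g_3$, where the $\gamma_j$ are linear and $g_3$ is cubic in the variables $a,c$ and their derivatives. By~\eqref{rules},
\begin{align}
\big(D_t-P_{[j]}(D_x)\big)\gamma_j=0\,,\qquad\phi h\simeq\sum_jH_j\big|_{a^{[j]}\to\gamma_j}+D_tg_3\,.
\label{split}
\end{align}
Consider the $z$-independent solutions $a^q=e^{\xi x+P_q(\xi)t}$ and $a^0=e^{\zeta x+P_0(\zeta)t}$. On them, the part of $\gamma_j$ linear in $a^{[j]}$ equals $f_j\,a^{[j]}$. Similarly, the part of $\delta g_3/\delta c^i$ bilinear in $a^{q_i},a^0$ equals $G_i\,a^{q_i}a^0$. Here $f_j$ is a polynomial in $\xi_{[j]}$ and $G_i$ is a polynomial in $\xi,\zeta$, both with coefficients smooth in $t,x,z$. The first relation in~\eqref{split} gives
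\begin{align}
\partial_tf_j=\big(P_{[j]}(\xi_{[j]}+\partial_x)-P_{[j]}(\xi_{[j]})\big)f_j\,.
\label{feq}
\end{align}
Apply $\delta/\delta c^i$ to the second relation, and keep the terms bilinear in $a^{q_i},a^0$. This gives
\begin{multline}
\big[\partial_t+P_{q_i}(\xi)+P_0(\zeta)+\Theta_i(-\xi-\zeta-\partial_x)\big]G_i\\
+\sum_j(W_iC_{ij})\big|_{\xi_{[j]}\to\xi_{[j]}+\partial_x}\,f_j=\phi\,W_ib_i\,.
\label{Geq}
\end{multline}
The operator in square brackets commutes with $\partial_t$ and $\partial_x$. It is injective, being $\Phi_i$ plus terms that raise the degree in $\xi,\zeta$ by less than $\deg\Phi_i$.

We claim that the $f_j$ do not depend on $t$ and $x$. Fix $z$. Since $\deg P_{[j]}\geqslant2$, equation~\eqref{feq} shows that the leading coefficient of $f_j$ is independent of $x$. So $\partial_xf_j$ is a solution of~\eqref{feq} of smaller degree, and a power of $\partial_x$ annihilates $f_j$. The operator on the right of~\eqref{feq} is divisible by $\partial_x$, so a power of $\partial_t$ annihilates $f_j$ as well. Thus the $f_j$ are polynomials in $t,x$.

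Let $m$ be the greatest of their total degrees in $t,x$, and suppose that $m\geqslant1$. By~\eqref{feq}, the part of $f_j$ of degree $m$ has the form
\begin{align*}
\lambda_j(\xi_{[j]})\,\big(x+tP'_{[j]}(\xi_{[j]})\big)^m\,,\qquad\lambda_j\in\R[\xi]\,.
\end{align*}
Let the $i$-th equation be a link between $f_*$ and $f_j$. Differentiating~\eqref{Geq} $m+1$ times and using injectivity, we see that $G_i$ is a polynomial of degree at most $m$ in $t,x$. Take the part of~\eqref{Geq} of degree $m$, cancel $W_i$, and put $\zeta=\tilde q_i(\xi)$. We obtain
\begin{align*}
\lambda_*(\xi)\,\big(x+tP'_{q_i}(\xi)\big)^m=\lambda_j(\tilde q_i(\xi))\,\big(x+2t\,\tilde q_i(\xi)\big)^m\,.
\end{align*}
Here $\deg P'_{q_i}=3\deg q_i-1>\deg\tilde q_i$. Comparing the coefficients of $x^m$ and $x^{m-1}t$, we get $\lambda_*=\lambda_j=0$. Every unknown occurs in a link, so this contradicts the choice of $m$. The claim is proved.

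By injectivity, the $G_i$ do not depend on $t,x$ either. Equation~\eqref{Geq} now reduces to~\eqref{curve} with $\phi b_i$ in place of $b_i$. At a point where $\phi\neq0$, the polynomials $f_j/\phi$ solve $\mathsf{F}$.
\end{proof}

\subsection{The coupled system}

Choose an even $M$ greater than the orders of the linear parts of~\eqref{seed} and~\eqref{gadget}. Let $\cN$ consist of $\cB$, $\cA$ and the equation
\begin{align}
\sigma_t=D_x^M\sigma+V-h\,.
\label{glue}
\end{align}
This system is triangular if $\sigma$ is given a large weight. The densities $\phi(z)V$ remain closed on $\cN$, with $\psi$ and $\Omega$ from~\eqref{seedOmega} extended by zeros.

\begin{lemma}\label{LemmaGlue}
Let $\phi=\phi(z)$. Then $\phi V\sim\phi h$ on $\cN$. If $\phi V\sim0$ on a box of $\cN$, then $\phi h\sim0$ on the part of $\cA$ lying over its base.
\end{lemma}

\begin{proof}
The first assertion follows from $D_t(\phi\sigma)\simeq\phi V-\phi h$. Let $\phi V\simeq D_tg$, where $g$ is a differential polynomial. The function $\gamma=\delta g/\delta\sigma$ satisfies $(D_t+D_x^M)\gamma=0$. By Proposition~\ref{PropPoly}(a) with $\nu=1$ and $Q=-\xi^M$, it depends only on $t,x,z$. Hence $g\simeq\gamma\sigma+g_0$, where $g_0=g|_{\sigma=0}$, and
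\begin{align*}
(\phi-\gamma)V+\gamma h\simeq D_tg_0\,.
\end{align*}
Set the dependent variables of $\cA$ to zero. Then Lemma~\ref{LemmaSeed} gives $\gamma=\phi$. Setting $u=p=0$ instead, we obtain $\phi h\sim0$ on $\cA$.
\end{proof}

Denote by $\cN_\kappa$ the system $\cN$ built from $\mathsf{F}_\kappa$. The parameter enters only one coefficient $C_{ij}$. So $\cN_\kappa$ has the form $w_t=K_0+\kappa K_1$, where $K_0$ and $K_1$ are polynomial over $\mathbb{Q}$ and do not depend explicitly on $t,x$.

\begin{theorem}\label{ThmPresymp}
The presymplectic structure $\Omega\dot w=(\dot p,-\dot u,0,\ldots,0)$ of $\cN_\kappa$ is $d_1$-exact, with a polynomial potential, if $\mathsf{F}_\kappa$ is solvable. Otherwise it is $d_1$-exact on no box. In particular, for $\kappa=2^{2^k}$ it is $d_1$-exact if and only if $k\in S$.
\end{theorem}

\begin{proof}
If $\mathsf{F}_\kappa$ is solvable, then $V\simeq D_t(\sigma+g)$ with $g$ from~\eqref{potential}. If $V\sim0$ on a box, then $\mathsf{F}_\kappa$ is solvable by Lemmas~\ref{LemmaGlue} and~\ref{LemmaGadget}. It remains to apply Proposition~\ref{PropBasic}(b) and Lemma~\ref{LemmaMachine}.
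\end{proof}

\section{\label{Section4}On conservation laws with vanishing characteristics}

Let $\cE_\kappa=\cN_\kappa'$ be the system $w_t=K_0+\kappa K_1$, $w_y=0$. It has $n\geqslant3$ independent variables and is admissible for rational $\kappa$. By Proposition~\ref{PropBasic}(a), for every $\phi=\phi(z)$ the law $\omega_{\phi V}$ has the vanishing characteristic $(\phi p_y,-\phi u_y,0,\ldots,0)$.

\begin{theorem}\label{ThmCL}
If $\mathsf{F}_\kappa$ is solvable, then $\omega_V$ has a polynomial potential and $E_2^{0,n-1}(\cE_\kappa)=0$. Otherwise $\omega_V$ is nowhere trivial, and $\phi\mapsto\omega_{\phi V}$ induces an isomorphism
\begin{align*}
C^\infty(\R^{n-3})\cong E_2^{0,n-1}(\cE_\kappa)\,.
\end{align*}
For $\kappa=2^{2^k}$, the first case occurs if and only if $k\in S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemmaAll} in Appendix~\ref{App}, every closed density of $\cN_\kappa$ is equivalent to some $\phi(z)V$. So the map is onto by Proposition~\ref{PropBasic}. Lemmas~\ref{LemmaGadget} and~\ref{LemmaGlue} show that it is zero if $\mathsf{F}_\kappa$ is solvable; in this case $V\simeq D_t(\sigma+g)$ with $g$ from~\eqref{potential}. If $\mathsf{F}_\kappa$ is not solvable, the same lemmas show that $\omega_{\phi V}$ is non-trivial on every box where $\phi$ is not identically zero. The last assertion is Lemma~\ref{LemmaMachine}.
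\end{proof}

\begin{corollary}
Let $S$ be non-recursive, $k\in S$ and $\kappa=2^{2^k}$. The least order of a smooth local potential of $\omega_V$ on $\cE_\kappa$ is not bounded by any computable function of $k$, although the order of the system does not depend on $k$.
\end{corollary}

\begin{proof}
If a potential has order $N$, then the functions $\delta g/\delta v^j$ in the proofs above have order at most $2N$. Hence $\mathsf{F}_\kappa$ has a solution of degree at most $2N$. With a computable bound on $N$, linear algebra would decide membership in $S$.
\end{proof}

\begin{remark}
One unknown function and two equations suffice, as in~\cite{Dru}. For $w=(w^0,\ldots,w^{m-1})$, put $U=\sum_jy^jw^j$. On $\cE_\kappa$, the $w^j$ are linear combinations of $U,\partial_yU,\ldots,\partial_y^{m-1}U$ with coefficients polynomial in $y$. This substitution identifies $\cE_\kappa$ with the system $U_t=\sum_jy^jK^j$, $\partial_y^mU=0$. The product $(\Omega w_y)\cdot F$ becomes quadratic in the new equations and their derivatives. Integration by parts then yields a vanishing characteristic again.
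\end{remark}

\subsection{A single system}

For $n\geqslant4$, the number $\kappa$ can be replaced by the operator $z_1\partial_{z_1}$.

\begin{theorem}\label{ThmSingle}
For each $n\geqslant4$, there is an admissible system $w_t=K$, $w_y=0$ with $n$ independent variables and the following property. For $\kappa\in\N$, the law $\omega_{z_1^\kappa V}$ has a vanishing characteristic. It is trivial if $\mathsf{F}_\kappa$ is solvable, and nowhere trivial otherwise.
\end{theorem}

\begin{proof}
Let $i$ be the number of the equation $f_1-\kappa f_0=0$. Let $f_*$ be the unknown introduced with the tautology $f_0(\xi)=f_0(\xi)$; its label is $q_i=\xi$. Write $\langle G\rangle'_i$ for $\langle G\rangle_i$ with $a^0$ replaced by $D_{z_1}a^0$. Build~\eqref{gadget} from $\mathsf{F}_0$, but replace $H_0$ and $H_*$ by
\begin{align*}
H_0-z_1\langle W_i\rangle'_i\,,\qquad H_*+z_1\langle W_i\rangle'_i\,.
\end{align*}
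Adjoin~\eqref{seed}, \eqref{glue} and $w_y=0$. The rules~\eqref{rules} and Lemma~\ref{LemmaGlue} hold with the same proofs. So it suffices to decide when $\phi h\sim0$ on the modified system $\cA$, where $\phi=z_1^\kappa$.

Suppose that the $f_j$ solve $\mathsf{F}_\kappa$, so that $f_*=f_0$. Take $g$ from~\eqref{potential}. The two new terms contribute
\begin{align*}
-\kappa\phi\,\langle W_if_0(\zeta)\rangle_i+z_1\phi\,\big\langle W_i\,(f_0(\xi)-f_0(\zeta))\big\rangle'_i
\end{align*}
to $D_t(\phi g)$. The first summand restores the term containing $\kappa$. In the second, the polynomial is divisible by $(\zeta-\xi)W_i=\Phi_i$. Since $D_{z_1}a^0$ satisfies the same equation as $a^0$, this summand is equivalent to zero by~\eqref{rules}. Hence $\phi h\sim0$.

Conversely, let $\phi h\sim0$ on a box, which we shrink so that $z_1\neq0$. Repeat the proof of Lemma~\ref{LemmaGadget}. The exponentials do not depend on $z$, so the only change in~\eqref{Geq} is that $\kappa f_0$ becomes $z_1\partial_{z_1}f_0$. The proof that the $f_j$ are independent of $t,x$ used only the links, and it is unaffected. We obtain the equations~\eqref{curve} with this change and with $\phi b_i$ in place of $b_i$. In particular,
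\begin{align*}
f_0(z,2\xi)=z_1\partial_{z_1}f_0(z,\xi)\,,\qquad f_0(z,1)=z_1^\kappa\,.
\end{align*}
The first equation shows that $f_0$ is a finite sum $\sum_N\mu_Nz_1^{2^N}\xi^N$ with $\mu_N$ independent of $z_1$. The second then forces $f_0=z_1^\kappa\xi^N$ with $2^N=\kappa$. Thus $z_1\partial_{z_1}f_0=\kappa f_0$, and for any fixed $z$ the polynomials $f_j/\phi$ solve $\mathsf{F}_\kappa$.
\end{proof}

\subsection{Two independent variables}

The restriction $n\geqslant3$ in Theorem~\ref{ThmCL} cannot be removed.

\begin{proposition}\label{PropTwo}
Let $n=2$, and let $\cE$ be an inverse limit of surjective submersions of finite-dimensional manifolds. Then every element of $E_2^{0,1}(\cE)$ is trivial near each point of a dense open subset of $\cE$.
\end{proposition}

\begin{proof}
Such an element is represented by a $1$-form $\vartheta$ with $d\vartheta\in\mathcal{C}^2\Lambda^2(\cE)$. This form is defined on one of the finite-dimensional manifolds, where $d\vartheta$ has locally constant rank on a dense open set. Near a point of this set, Darboux's theorem gives $\vartheta=\sum_lp_l\,dq_l+dg$, with the $dp_l,dq_l$ independent. Every total derivative $D$ satisfies $D\lrcorner\,d\vartheta=0$, so $D(q_l)=0$. Hence the horizontal part of $\vartheta$ is $d_hg$.
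\end{proof}

The global problem is nevertheless undecidable. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is a polynomial $\Pi$ over $\mathbb{Z}$ such that $k\in S$ if and only if $\Pi(k,c)=0$ for some $c\in\N^d$. Consider the real vector space with complex coordinates $A,B,Y_1,\ldots,Y_d$ and real coordinates $c_1,\ldots,c_d,\sigma_0,\ldots,\sigma_d$. Let $w$ denote the list of all its real coordinates, and put $J=|A|^2|B|^2$. Define a real polynomial vector field $X$ by
\begin{gather*}
XA=\mathrm{i}A\,,\qquad XB=\mathrm{i}JB\,,\qquad XY_l=\mathrm{i}(A-c_l)Y_l\,,\qquad Xc_l=0\,,\\
X\sigma_0=\Pi(k,c)\,,\qquad X\sigma_l=1-\operatorname{Re}Y_l\qquad(l=1,\ldots,d)\,.
\end{gather*}
With one more dependent variable $s$, let $\mathcal{G}_k$ be the system
\begin{align*}
w_t=sX(w)\,,\qquad w_y=0\,,\qquad s_y=0\,.
\end{align*}
It is admissible, with the coordinates $t,y,w,s,s_t,s_{tt},\ldots$

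\begin{theorem}\label{ThmTwo}
The conservation law $sJ^2dt$ of $\mathcal{G}_k$ has a vanishing characteristic. It is non-trivial if $k\in S$. If $k\notin S$, then $E_2^{0,1}(\mathcal{G}_k)=0$.
\end{theorem}

\begin{proof}
The form $\vartheta=-J^2\,d\arg A+2J\,d\arg B$ is polynomial. It satisfies $\vartheta(X)=J^2$ and $X\lrcorner\,d\vartheta=0$. Its horizontal part restricts to $sJ^2dt$ on $\mathcal{G}_k$. On the jet space, the horizontal differential of this part is $d\vartheta(w_t-sX,\,w_y)\,dt\wedge dy$. This gives a characteristic linear in $w_y$.

Suppose that the law is trivial. Fixing $y$, we get $sJ^2=D_tg$. Inspection of the highest derivative of $s$ shows that $g=g(t,w)$, and then $Xg=J^2$. If $\Pi(k,c)=0$ with $c\in\N^d$, consider a trajectory of $X$, with parameter $\theta$, along which
\begin{align*}
A=B=e^{\mathrm{i}\theta}\,,\qquad Y_l=c_l!\;e^AA^{-c_l}\,.
\end{align*}
Each $Y_l$ is $2\pi$-periodic with mean value $1$, so all the $\sigma_l$ are periodic. Thus the trajectory is closed. Since $J=1$ on it, this contradicts $Xg=J^2$.

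Now let $k\notin S$. The open sets $\{\Pi(k,c)\neq0\}$ and $\{c_l\notin\N\}$ cover $\R^d$. Over them, the equation $X\tau=1$ has the respective solutions
\begin{align*}
\frac{\sigma_0}{\Pi(k,c)}\,,\qquad\sigma_l+\operatorname{Re}\sum_{j\geqslant0}\frac{Y_le^{-A}A^j}{\mathrm{i}\,(j-c_l)\,j!}\,,
\end{align*}
because $X(Y_le^{-A}A^j)=\mathrm{i}(j-c_l)Y_le^{-A}A^j$. A partition of unity in $c$ yields a global smooth solution $\tau$. The field $X$ is complete, since its equations can be solved successively as linear ones. So its flow identifies the $w$-space with $\R\times\Sigma$, where $\Sigma=\{\tau=0\}$ is contractible. In the variables $(\tau,\varsigma)\in\R\times\Sigma$, the system reads $\tau_t=s$, $\varsigma_t=0$, with all $y$-derivatives zero. Scale $\tau$ and $s$ to zero, and contract $\Sigma$ to a point. This is a homotopy of $\mathcal{G}_k$ onto a single solution, so $E_2^{0,1}(\mathcal{G}_k)=H^1_{dR}(\R^2)=0$.
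\end{proof}

\subsection{Euler--Lagrange systems}

Each system $\cE$ in Theorems~\ref{ThmCL}--\ref{ThmTwo} has the form $F=0$, $w_y=0$, where $F$ involves neither $y$ nor $y$-derivatives. For $n=2$, we now include $s$ in $w$. As in the construction of the cotangent equation~\cite{KraVer}, introduce multipliers $\pi,\varpi$ and the Lagrangian $\pi\cdot F+\varpi\cdot w_y$. Its Euler--Lagrange system $\widehat\cE$ is
\begin{align*}
F=0\,,\qquad w_y=0\,,\qquad\varpi_y=l_F^*(\pi)\,.
\end{align*}
It is admissible if $\cE$ is. Its coordinates are those of $\cE$, all derivatives of $\pi$, and the derivatives of $\varpi$ that do not involve $y$. A vanishing characteristic on $\cE$, extended by zeros, is a vanishing characteristic on $\widehat\cE$.

\begin{proposition}\label{PropEL}
Pullback along $\widehat\cE\to\cE$ is an isomorphism of the groups $E_2^{0,n-1}$. It sends nowhere trivial laws to nowhere trivial laws.
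\end{proposition}

\begin{proof}
Scaling $(\pi,\varpi)$ to zero is a homotopy, which proves the first assertion. Take a point in a box of $\widehat\cE$, and let $y_0$ be its $y$-coordinate. Choose polynomials $\pi_0,\varpi_0$ in the independent variables, with $\varpi_0$ independent of $y$, that reproduce at this point the coordinates of $\pi,\varpi$ constrained by the box. On $\cE$ we have $D_y=\partial_y$. Therefore the formulae
\begin{align*}
\pi=\pi_0\,,\qquad\varpi=\varpi_0+\int_{y_0}^yl_F^*(\pi_0)\,dy
\end{align*}
define a section $\cE\to\widehat\cE$ that preserves Cartan planes and meets the box. A potential on the box pulls back to a potential on a non-empty open subset of $\cE$.
\end{proof}

Thus, whenever our law is non-trivial, it is a non-trivial Noether current of $\widehat\cE$ whose variational symmetry vanishes on the system. This is the situation considered in~\cite{Olver0}. We can now state the main result.

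\begin{theorem}\label{ThmMain}
Fix $n\geqslant2$. The following problems are undecidable for admissible systems $\cE$ with $n$ independent variables, and also for admissible Euler--Lagrange systems.
\begin{enumerate}
\item Given $\cE$, a polynomial conservation law over $\mathbb{Q}$ and a vanishing characteristic of it, decide whether the law is trivial.
\item Given $\cE$, decide whether it has a non-trivial conservation law with a vanishing characteristic.
\item Given $\cE$, decide whether $E_2^{0,n-1}(\cE)=0$.
\end{enumerate}
Problem~1 remains undecidable with ``trivial'' replaced by ``trivial on some box'' if and only if $n\geqslant3$. For $n\geqslant4$, both versions of Problem~1 are undecidable for one fixed system.
\end{theorem}

\begin{proof}
Take a recursively enumerable set $S$ that is not recursive. The systems, laws and characteristics in Theorems~\ref{ThmCL}, \ref{ThmSingle} and~\ref{ThmTwo}, with $\kappa=2^{2^k}$ in the first two, are computable from $k$. By these theorems, an algorithm for any of the listed problems would decide membership in $S$. Proposition~\ref{PropEL} gives the same conclusion for Euler--Lagrange systems. For $n=2$, the local version of Problem~1 always has a positive answer by Proposition~\ref{PropTwo}.
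\end{proof}

\section{Conclusion}

The failure of the characteristic test found in~\cite{Dru} cannot be repaired by any effective criterion that applies to all regular polynomial systems. One cannot even recognize the systems, or the Lagrangians, for which the test is valid. The ranges $n\geqslant2$ for the global problem and $n\geqslant3$ for the local one are optimal.

Two questions are not settled here. We do not know whether a single system suffices for $n=2$ or $n=3$. Also, the number of components of our evolution systems is governed by the size of the machine, so the proof says nothing about decidability when $w_t=K$ is a scalar evolution equation.

\appendix

\section{\label{App}Closed densities of the coupled system}

The tangent system of a triangular system is again triangular if $\dot w^i$ is given the weight of $w^i$. So Propositions~\ref{PropSymbol} and~\ref{PropPoly} apply to the equation in Proposition~\ref{PropBasic}(c).

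\begin{lemma}\label{LemmaAll}
Let $\cN$ be the system~\eqref{seed}, \eqref{gadget}, \eqref{glue}. For every closed density $\rho$ of $\cN$, there is a function $\phi=\phi(z)$ such that $\rho\sim\phi V$.
\end{lemma}

\begin{proof}
Let $\psi$ and $\Omega$ correspond to $\rho$, and put $\chi=\Omega\dot w$. Subscripts on $\psi$ and $\chi$ denote components.

We first remove $\sigma$. We have $(D_t+D_x^M)\chi_\sigma=0$, so $\chi_\sigma$ depends only on $t,x,z$ by Proposition~\ref{PropPoly}(a). Being linear in $\dot w$, it is zero. Thus the $\sigma$-row of $l_\psi$ is adjoint to its $\sigma$-column. Put $g=\int_0^1\sigma\,\psi_\sigma|_{\sigma\to\epsilon\sigma}\,d\epsilon$. Then, for $w^i\neq\sigma$,
\begin{align*}
\frac{\delta g}{\delta\sigma}=\int_0^1\frac{d}{d\epsilon}\big(\epsilon\,\psi_\sigma|_{\sigma\to\epsilon\sigma}\big)d\epsilon=\psi_\sigma\,,\qquad
\frac{\delta g}{\delta w^i}=\int_0^1\frac{d}{d\epsilon}\big(\psi_i|_{\sigma\to\epsilon\sigma}\big)d\epsilon=\psi_i-\psi_i|_{\sigma=0}\,.
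\end{align*}
Replace $\rho$ by $\rho-D_tg$ and $\psi$ by $\psi-\Eu(g)$. Now $\psi_\sigma=0$, and $\psi$ does not involve $\sigma$. By~\eqref{closed}, $\delta\rho/\delta\sigma=0$. Hence $\rho\simeq\rho|_{\sigma=0}$, which is a closed density of the system formed by $\cA$ and $\cB$. The homotopy $(a,c,v)\mapsto(\epsilon a,\epsilon c,\epsilon^2v)$ shows that it is equivalent to a closed density of $\cB$.

So we may assume that $\rho$, $\psi$ and $\Omega$ are defined on $\cB$. Then
\begin{align*}
(D_t-\Delta)\chi_p=0\,,\qquad(D_t+\Delta)\chi_u+V_{uu}\chi_p=0\,.
\end{align*}
By Proposition~\ref{PropPoly}(a) with $\nu=2$, we have $\chi_p=R\dot u$, where the coefficients of $R$ depend only on $t,x,z$ and~\eqref{comm} holds. Since $\Omega$ is skew-adjoint, $\chi_u=f-R^*\dot p$, where $f$ is linear in $\dot u$ and does not involve $\dot p$. Using the adjoint of~\eqref{comm}, we obtain
\begin{align}
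(D_t+\Delta)f=R^*(V_{uu}\dot u)-V_{uu}R\dot u\,.
\label{last}
\end{align}
Proposition~\ref{PropSymbol} with $I=(p,\dot u)$ shows that $f$ does not involve $p$. Therefore the same proposition applies to $I=(\dot u,u,u,u)$. Let $\widehat R$ be the principal symbol of $R$, and put $\bxi_5=-\bxi_1-\ldots-\bxi_4$. We find that
\begin{align*}
\partial_u^5V\cdot\big(\widehat R(\bxi_5)-\widehat R(\bxi_1)\big)=0\qquad\text{on}\quad\Gamma_5\,.
\end{align*}
Here $\partial_u^5V=120$ at $u=0$, and $\bxi_1,\bxi_5$ are arbitrary on $\Gamma_5$. So $R$ is multiplication by a function $-\phi(t,x,z)$, and~\eqref{comm} gives $\phi=\phi(z)$.

By~\eqref{seedOmega}, subtracting $\phi V$ from $\rho$ makes $R$ zero. Then~\eqref{last} and Proposition~\ref{PropSymbol} with $I=(\dot u)$ give $f=0$, because $\Phi_I=2(\xi^4+\xi^2)$. Thus the presymplectic structure of $\rho-\phi V$ is zero, and $\rho\sim\phi V$ by Proposition~\ref{PropBasic}(b).
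\end{proof}

\end{document}
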